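\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\IF}{\mathbb F}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Atp}{\mathrm{Atp}}

\title[Rectifiable spaces and Hilbert's fifth problem]{Finite-dimensional rectifiable spaces and Hilbert's fifth problem for Moufang and Bol loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} We prove that each finite-dimensional locally continuum-connected rectifiable space is locally compact and is a cohomology manifold over every field. If such a space is connected and its multiplication satisfies the Bol identity, then it is a real-analytic manifold with analytic operations. Consequently, all connected locally Euclidean Moufang loops, Bol loops and gyrogroups are analytic. This solves Hilbert's fifth problem for these classes of loops.
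\end{abstract}
\maketitle

\section{Introduction and Main Results}

In this paper we extend to a non-associative setting the solution of Hilbert's fifth problem given by Gleason \cite{Gl}, Montgomery and Zippin \cite{MZ}. They proved that a locally compact, locally connected, finite-dimensional topological group is a Lie group. Later Gleason and Palais \cite{GP} showed that for locally path-connected groups the local compactness is automatic.

All spaces below are Hausdorff. A space $X$ is {\em rectifiable} if it carries a continuous multiplication with a two-sided unit $e$ such that $(x,y)\mapsto(x,xy)$ is a homeomorphism of $X\times X$. By \cite[\S3]{BR}, this agrees with the usual definition. Following Banakh and Repov\v s \cite{BR}, we call $X$ with such a multiplication a {\em topological lop}, denote by $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$ the shifts, and write $x^{-1}y$ for $L_x^{-1}(y)$. If $(x,y)\mapsto(x,yx)$ is a homeomorphism too, then $X$ is a {\em topological loop}, and we write $y/x$ for $R_x^{-1}(y)$. A topological loop is {\em analytic} if its topology comes from a structure of a real-analytic manifold in which the multiplication and both divisions are analytic.

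Several structure theorems on topological groups survive the loss of associativity. For instance, first countable rectifiable spaces are metrizable \cite{Gul}, and sequential rectifiable spaces of countable $\mathrm{cs}^*$-character are metrizable or are topological sums of submetrizable $k_\omega$-spaces \cite{BR}. Our aim is to find out how much associativity is needed in the Gleason--Montgomery--Zippin Theorem.

We will say that a space $X$ is
\begin{itemize}
\item {\em finite-dimensional} if the covering dimensions of its compact subspaces are bounded;
\item {\em locally continuum-connected} if for each neighborhood $U$ of any point $x$, the union of all continua $C$ with $x\in C\subset U$ is a neighborhood of $x$.
\end{itemize}
Locally path-connected spaces are locally continuum-connected, and so are locally compact locally connected spaces. The homological part of the theory turns out to need no associativity at all. (Cohomology manifolds are defined in Section~\ref{s:tools}.)

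\begin{theorem}\label{t:rect} Each finite-dimensional locally continuum-connected rectifiable space $X$ is locally compact and is a cohomology manifold over every field. If $X$ is locally path-connected, then it is metrizable.
\end{theorem}

For groups, the local compactness was proved in \cite{GP} and, in the present generality, by Banakh and Zdomskyy \cite{BZ}. Montgomery \cite{Mon} established the invariance of domain for locally compact spaces with a related homogeneity property. Conclusions of the type ``$X$ is a homology manifold'' were obtained by L\"owen \cite{Low} and Bryant \cite{Bry} for spaces which are already known to be Euclidean neighborhood retracts.

Analyticity does require an algebraic law. A topological lop is called a {\em Bol loop} if it satisfies the identity
$$x(y(xz))=(x(yx))z.$$
Such a lop is indeed a topological loop (see Section~\ref{s:bol}). Besides topological groups, the class of Bol loops contains two much studied families of rectifiable spaces. The first consists of {\em Moufang loops}, that is, topological loops with $(xy)(zx)=x((yz)x)$; the sphere $S^7$ of unit octonions is an example. The second consists of topological gyrogroups \cite{At}. The following theorem is our main result.

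\begin{theorem}\label{main} For a connected Bol loop $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is analytic;
\item $X$ is locally Euclidean;
\item $X$ is locally compact, locally connected and finite-dimensional;
\item $X$ is locally continuum-connected and finite-dimensional.
\end{enumerate}
Under these conditions the left shifts of $X$ belong to a connected Lie group of analytic transformations of $X$.
\end{theorem}

\begin{corollary}\label{c:H5} Each connected locally Euclidean Moufang loop or topological gyrogroup is analytic.
\end{corollary}

Hilbert's fifth problem for Moufang loops goes back to the paper of Mal'cev \cite{Mal} which founded their Lie theory; see also the survey \cite{HS}. The earlier positive results known to us assume some regularity in advance: an invariant uniformity (Hudson \cite{Hud}), differentiability, or a Lie group containing the left shifts (see Nagy and Strambach \cite{NS}). By Corollary~\ref{c:H5}, the description of analytic Moufang loops by Mal'cev algebras \cite{Mal}, \cite{Kuz}, \cite{Ker} applies to all connected locally Euclidean Moufang loops.

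The same method extends Yamabe's theorem \cite{Yam} on groups without small subgroups. Here no assumption on the dimension is made.

\begin{theorem}\label{t:nss} A connected locally compact Moufang loop is analytic if some neighborhood of its unit contains no non-trivial subgroup.
\end{theorem}

In these results the Moufang identity cannot be weakened to diassociativity, the requirement that any two elements lie in a subgroup (see Example~\ref{ex}). We do not know the answers to the following two questions.

\begin{problem} Is each finite-dimensional locally path-connected rectifiable space a topological manifold?
\end{problem}

\begin{problem} Is each connected locally compact Bol loop a projective limit of analytic loops?
\end{problem}

The paper is organized as follows. Section~\ref{s:tools} collects cohomological tools, and Section~\ref{s:rect} contains the proof of Theorem~\ref{t:rect}. The main obstacle in the proof of Theorem~\ref{main} is that the shifts of a loop generate a group which has no obvious reason to be locally compact. To overcome it we produce a whole neighborhood base at $e$ from a single neighborhood, using only the power maps $x\mapsto x^m$. In Section~\ref{s:bol} we show that these maps are open at $e$, because they are odd, and that small groups of shifts are profinite. We need not exclude $p$-adic groups, since the power maps contract them. This leads to Key Lemma~\ref{l:key}, an equicontinuity property of the maps that preserve powers. In Section~\ref{s:atp} we deduce from it that the autotopism group is locally compact. In Section~\ref{s:an} we apply the classical theory to this group and prove Theorems~\ref{main} and \ref{t:nss}.

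\section{Some topological tools}\label{s:tools}

By $H^*$, $\tilde H^*$ and $H^*_c$ we denote the \v Cech cohomology with coefficients in a field $\IF$, its reduced version, and the cohomology with compact supports; see \cite{Bre}. For a compact pair $(Y,B)$ we have $H^*(Y,B)=H^*_c(Y\setminus B)$. If $W$ is open in a locally compact space $Z$, then a map of pairs $f:(Y,B)\to(Z,Z\setminus W)$ induces a homomorphism $f^*:H^*_c(W)\to H^*(Y,B)$.

The dimension $\dim_\IF Z$ is the supremum of the numbers $n$ such that $H^n_c(U)\ne0$ for some open $U\subset Z$. It is determined locally and does not increase when we pass to closed subspaces. For compact $Z$ we have $\dim_\IF Z\le\dim Z$.

A closed subset $V$ of a compact space $K$ is {\em acyclic in $K$} if the restriction $\tilde H^*(K)\to\tilde H^*(V)$ is zero. A locally compact space $Z$ with $\dim_\IF Z=n<\infty$ is a {\em cohomology manifold over $\IF$} if each point $z\in Z$ has the following two properties:
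\begin{itemize}
\item each compact neighborhood $K$ of $z$ contains a compact neighborhood of $z$ which is acyclic in $K$;
\item for each sufficiently small open $U\ni z$ and each sufficiently small open $W$ with $z\in W\subset U$, the image of $H^*_c(W)\to H^*_c(U)$ is one-dimensional and lies in degree $n$.
\end{itemize}

The four lemmas of this section are standard. We include their short proofs.

\begin{lemma}\label{l:hom} Let $K$ be a compact space, $(Y,B)$ a compact pair, $W$ an open set in a locally compact space $Z$, and $u\in H^*_c(W)$. Let $f:(K\times Y,K\times B)\to(Z,Z\setminus W)$ be continuous, and put $f_s=f(s,\cdot)$.
\begin{enumerate}
\item If $V$ is acyclic in $K$ and $e\in V$, then the restriction of $f^*u$ to $(V\times Y,V\times B)$ equals $1\times f_e^*u$.
\item If $K$ is connected, then $f_s^*u$ does not depend on $s\in K$.
\end{enumerate}
\end{lemma}

\begin{proof} By the K\"unneth formula, $f^*u-1\times f_e^*u\in H^*(K,\{e\})\otimes H^*(Y,B)$. This gives (1). For (2), apply (1) to two-point sets $V$.
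\end{proof}

\begin{lemma}\label{l:ess} A non-empty compact space $K$ with $\dim_\IF K=n<\infty$ contains an open set $U$ and a point $y\in U$ such that $H^n_c(W)\to H^n_c(U)$ is non-zero for every open $W$ with $y\in W\subset U$.
\end{lemma}

\begin{proof} Choose $U$ with $H^n_c(U)\ne0$. Since $H^{n+1}_c$ vanishes on open subsets of $K$, the Mayer--Vietoris sequence shows that $H^n_c(W_1)\oplus H^n_c(W_2)\to H^n_c(W_1\cup W_2)$ is onto for any open $W_1,W_2$. As $H^n_c$ commutes with directed unions, $H^n_c(U)$ is spanned by the images of $H^n_c(W)$, where $W$ runs over any given open cover of $U$. So the open sets with zero image do not cover $U$.
\end{proof}

For a compact Lie group $T$ we denote by $H^*_T$ the Borel equivariant cohomology \cite{Bor}. Recall that $H^*_T(K,B)=H^*_c((K\setminus B)/T)$ for an invariant compact pair $(K,B)$ such that $T$ acts freely on $K\setminus B$.

\begin{lemma}\label{l:borel} Let $K_0\subset\dots\subset K_r$ be non-empty compact invariant sets in a free $T$-space, each of them acyclic in the next one. Then $H^r(BT)$ embeds into $H^r(K_r/T)$.
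\end{lemma}

\begin{proof} Let $CK_j$ be the cone over $K_j$. The Leray spectral sequence gives a natural filtration of $H^r_T(CK_j,K_j)$ whose $r$ successive quotients are subquotients of $H^{r-t}(BT;\tilde H^{t-1}(K_j))$, $1\le t\le r$. Restriction from $K_{j+1}$ to $K_j$ is zero on these quotients. Hence the composition $H^r_T(CK_r,K_r)\to H^r_T(CK_0,K_0)$ of $r$ restrictions is zero. The first arrow of the exact sequence
$$H^r_T(CK_r,K_r)\to H^r(BT)\to H^r_T(K_r)=H^r(K_r/T)$$
factors through this composition, so the second arrow is injective.
\end{proof}

\begin{lemma}\label{l:transfer} Let $\IF=\IQ$, and let a profinite group $D$ act on a compact pair $(K,B)$. Then $H^*(K/D,B/D)\to H^*(K,B)$ is injective. Consequently, $\dim_\IQ K/D\le\dim_\IQ K$.
\end{lemma}

\begin{proof} The fibers of the orbit map $q$ are compact and totally disconnected, so $H^*(K,B)=H^*(K/D,B/D;q_*\IQ)$. The average of a locally constant rational-valued function over the Haar measure of $D$ is again locally constant and rational-valued. Thus the constant sheaf $\IQ$ is a direct summand of $q_*\IQ$.
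\end{proof}

\section{Finite-dimensional rectifiable spaces}\label{s:rect}

In this section we prove Theorem~\ref{t:rect}. We fix a field $\IF$, a locally continuum-connected topological lop $X$, and a number $N\in\IN$ bounding the dimensions of its compact subsets. Observe that $X$ is locally connected, since components of its open subsets are open. The idea of looking at a compact set of the largest dimension comes from \cite{GP}; compare also \cite{Mon}.

\begin{proposition}\label{p:lc} The space $X$ is locally compact. For $n=\dim_\IF X$ there is a neighborhood $O$ of $e$ such that $H^n_c(W)\to H^n_c(U)$ is non-zero for all open sets $W,U$ with $e\in W\subset U\subset O$. If $X$ is locally path-connected, then it is metrizable.
\end{proposition}

\begin{proof} Take a compact set $K\subset X$ with the largest possible value $n$ of $\dim_\IF K$. Lemma~\ref{l:ess} yields a relatively open set $U_0\subset K$ and a point $y\in U_0$. After a shift we can assume that $y=e$. Put $A=K\setminus U_0$, and let $O$ be the union of all continua in $X\setminus A$ that contain $e$. This is a neighborhood of $e$, and the first two assertions will follow as soon as we show that $O\subset K$.

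Suppose that a continuum $C\subset X\setminus A$ contains $e$ and a point $x\notin K$. Consider the compact sets
$$K'=C^{-1}K\supset K\mbox{ \ and \ }B=C^{-1}A\cup x^{-1}K.$$
Since $c^{-1}k=e$ only for $c=k$, we have $e\notin B$. By Lemma~\ref{l:hom}(2), all maps $f_c:(K,A)\to(K',B)$, $k\mapsto c^{-1}k$, with $c\in C$ induce the same homomorphism. It is zero because $f_x(K)\subset B$. On the other hand, in degree $n$ the homomorphism $f_e^*$ is the composition
$$H^n_c(K'\setminus B)\to H^n_c(K\setminus B)\to H^n_c(U_0).$$
The first arrow is onto as $\dim_\IF K'\le n$, and the second is non-zero by the choice of $y=e$. This contradiction proves that $O\subset K$.

If $X$ is locally path-connected, repeat the argument using only metrizable compact sets $K$ and only images of paths for $C$. The set $K'$ is then metrizable, being a continuous image of $C\times K$. Thus $e$ has a metrizable neighborhood, and $X$ is metrizable by \cite{Gul}.
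\end{proof}

The next proof is a local version of Hopf's argument on the cohomology of $H$-spaces.

\begin{proposition}\label{p:clc} Each compact neighborhood $K$ of $e$ contains a compact neighborhood of $e$ which is acyclic in $K$.
\end{proposition}

\begin{proof} We show by induction on $k\ge0$ that every $K$ contains a compact connected neighborhood $V$ of $e$ such that $H^j(K)\to H^j(V)$ is zero for $1\le j\le k$. The case $k=N$ gives the proposition, and the case $k=0$ is clear.

Let $k\ge1$ and $r=N+1$. Choose a compact connected neighborhood $W$ of $e$ such that the map $\mu(x_1,\dots,x_r)=x_1(x_2(\cdots x_r))$ sends the Cartesian power $W^r$ into $K$. In particular, $W\subset K$. Let $V\subset W$ be given by the inductive assumption for $W$ and $k-1$.

Take any $a\in H^k(K)$. The map $\mu$ is the inclusion on each coordinate axis of $W^r$. So, by the K\"unneth formula, $\mu^*a$ is the sum of $\sum_i\pr_i^*(a|W)$ and of products having a factor of degree strictly between $0$ and $k$. These products vanish on $V^r$, and hence
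$$\mu^*a|V^r=\sum_{i=1}^r\pr_i^*(a|V).$$
Suppose that some classes $a_1,\dots,a_r\in H^k(K)$ have linearly independent restrictions $b_1,\dots,b_r$ to $V$. Then the component of $\mu^*(a_1\cdots a_r)|V^r$ in $H^k(V)^{\otimes r}$ is
$$\sum_{\pi\in S_r}\pm\, b_{\pi(1)}\otimes\dots\otimes b_{\pi(r)}\ne0.$$
This is impossible, since $rk>N$ and so $H^{rk}(K)=0$. Therefore the image of $H^k(K)\to H^k(V)$ is finite-dimensional. By the continuity of \v Cech cohomology, each class of positive degree vanishes on some neighborhood of $e$. Applying this to a basis of the image, we find the required smaller neighborhood.
\end{proof}

\begin{proposition}\label{p:rank} Each relatively compact open set $U\ni e$ contains an open set $W\ni e$ such that the image of $H^*_c(W)\to H^*_c(U)$ is at most one-dimensional.
\end{proposition}

\begin{proof} Choose an open set $U'\ni e$ and a compact neighborhood $K$ of $e$ with $U'K\subset U$. Put $Y=\bar U$ and $B=Y\setminus U'$. Shrinking $K$, we can assume that $e$ does not belong to the compact set $D=K^{-1}B\cup BK\cup B^{-1}K$. Let $V$ be a compact neighborhood of $e$ which is acyclic in $K$ and misses $D$, and let $W$ be its interior.

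Put $T=Y\times Y$ and $\partial T=T\setminus(U\times U)$, and denote the coordinates on $T$ by $x,y$. For homogeneous classes $u,v\in H^*_c(W)$ and a map $f:T\to X$, write $u(f)\in H^*_c(f^{-1}(W))$ for the induced class. Let $Z=f^{-1}(V)$, and let $g:T\to X$ be a map with $g(Z\cap\partial T)\cap W=\emptyset$. Then the product $u(f)v(g)$ determines an element of $H^*(T,\partial T)$. By excision it can be computed in $Z$, so it depends on $g$ only through the class $g^*v\in H^*(Z,Z\cap\partial T)$. We claim that in $H^*(T,\partial T)$
$$u(x)\,v(y)=u(x)\,v(x^{-1}y)=u(y)\,v(x^{-1}y)=u(y)\,v(x^{-1}e).$$

For the first equality take $Z=V\times Y$. Then $Z\cap\partial T\subset V\times B$, and we apply Lemma~\ref{l:hom}(1) to the map $K\times Y\to X$, $(s,t)\mapsto s^{-1}t$. The third equality follows in the same way, with $Z=Y\times V$ and the map $(s,t)\mapsto t^{-1}s$.

For the second equality take $Z=\{(x,y)\in T:x^{-1}y\in V\}$. Since $U'V\subset U$, the substitution $(s,t)=(x^{-1}y,x)$ maps $(Z,Z\cap\partial T)$ into $(V\times Y,V\times B)$. Here $x=t$ and $y=ts$. Lemma~\ref{l:hom}(1), applied to $(s,t)\mapsto ts$, shows that the two coordinate maps pull $u$ back to the same class in $H^*(Z,Z\cap\partial T)$. The claim is proved.

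Now $H^*(T,\partial T)=H^*_c(U)\otimes H^*_c(U)$. If $\bar u,\bar v$ are the images of $u,v$ in $H^*_c(U)$, then the claim says that $\bar u\otimes\bar v=\pm\,v'\otimes\bar u$ for some $v'\in H^*_c(U)$. Hence $\bar u$ and $\bar v$ are proportional whenever both are non-zero.
\end{proof}

Since rectifiable spaces are homogeneous, Propositions~\ref{p:lc}--\ref{p:rank} imply Theorem~\ref{t:rect}.

\section{Power maps and small subgroups in Bol loops}\label{s:bol}

We begin by recalling some well-known algebraic facts. Let $X$ be a Bol loop, and put $P_x(y)=x(yx)$. The Bol identity can be written as
$$L_{P_x(y)}=L_xL_yL_x.$$
For $x'=L_x^{-1}(e)$ it gives $L_{x'}L_xL_{x'}=L_{x'}$, so $L_{x'}=L_x^{-1}$. Thus the set of left shifts is closed under the operations $g\mapsto g^{-1}$ and $(g,h)\mapsto ghg$, and hence under taking powers. Putting $x^j=L_x^j(e)$, we get
$$L_{x^j}=L_x^j\mbox{ \ and \ }(x^j)^k=x^{jk}\mbox{ \ for all $j,k\in\IZ$}.$$
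In particular, the notation $x^{-1}y$ is unambiguous. The map $P_x=L_xR_x$ has the inverse $P_{x^{-1}}$. Hence $X$ is a topological loop with $y/x=P_{x^{-1}}(xy)$.

A compact set $A\subset X$ will be called a {\em shift group} if $\{L_a:a\in A\}$ is an abelian group of homeomorphisms of $X$. In this case $A$ is a compact abelian group under the multiplication of $X$, and it acts on $X$ continuously by left shifts. This action is free, since $ax=x$ implies $a=e$.

In the remainder of this section we assume that $X$ is locally continuum-connected and that its compact subsets have dimension at most $N$. By Proposition~\ref{p:lc}, $X$ is locally compact. The first lemma is a variant of Newman's theorem for free actions.

\begin{lemma}\label{l:small} \begin{enumerate}
\item For every $m\in\IN$ the unit $e$ is an isolated point of the set $\{x\in X:x^m=e\}$.
\item There is a compact neighborhood $C$ of $e$ such that every shift group $A\subset C$ is totally disconnected.
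\end{enumerate}
\end{lemma}

\begin{proof} Let $r=2N+2$. Given a field $\IF$, use Proposition~\ref{p:clc} to choose compact neighborhoods $V_r\supset\dots\supset V_0$ of $e$ such that $V_jV_j$ is an acyclic subset of $V_{j+1}$ for all $j<r$. For a shift group $A\subset V_0$ the sets $K_j=AV_j$ are compact and $A$-invariant. Each of them is acyclic in the next one, because $K_j\subset V_jV_j\subset V_{j+1}\subset K_{j+1}$.

1. It suffices to consider a prime $m=p$. Take $\IF=\IZ/p$. If $e$ is not isolated, then $V_0$ contains a shift group $A$ of order $p$. By Lemma~\ref{l:borel}, $H^r(K_r/A)\ne0$. But $K_r/A$ is locally homeomorphic to $K_r$, so $\dim_\IF K_r/A\le N<r$.

2. Take $\IF=\IQ$ and $C=V_0$. Suppose that a shift group $A\subset C$ is not totally disconnected. The rank $d$ of its character group equals $\dim A$, so $1\le d\le N$. The annihilator $D$ of a free subgroup of rank $d$ is profinite, and $T=A/D$ is a $d$-dimensional torus. This torus acts freely on the spaces $K_j/D$, and each of them is acyclic in the next one by Lemma~\ref{l:transfer}. As $r$ is even, Lemma~\ref{l:borel} gives $H^r(K_r/A)\ne0$. However, the orbit map $K_r/D\to K_r/A$ of a free action of a compact Lie group has local sections. Hence $\dim_\IQ K_r/A\le\dim_\IQ K_r/D\le N<r$, a contradiction.
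\end{proof}

The second lemma adapts Borsuk's theorem on odd maps.

\begin{lemma}\label{l:open} For every $m\in\IN$ the map $f:X\to X$, $x\mapsto x^m$, sends neighborhoods of $e$ onto neighborhoods of $e$.
\end{lemma}

\begin{proof} Take $\IF=\IZ/2$, and let the two-element group $J$ act on $X$ by $x\mapsto x^{-1}$. The map $f$ is equivariant. Denote by $\V$ the family of all invariant relatively compact open sets $V\ni e$ such that $x^2\ne e$ and $x^m\ne e$ for all $x\in\bar V\setminus\{e\}$. By Lemma~\ref{l:small}(1), $\V$ is a base at $e$.

Write $H^*_J(\{e\})=\IF[w]$ with $\deg w=1$. For $V\in\V$ the group $J$ acts freely on $V\setminus\{e\}$, and therefore
$$H^{N+1}_J(\bar V,\partial V\cup\{e\})=H^{N+1}_c\big((V\setminus\{e\})/J\big)=0.$$
So $w^N$ lies in the image of the restriction $H^*_J(\bar V,\partial V)\to\IF[w]$. Let $i(V)\le N$ be the least exponent $i$ such that $w^i$ lies in this image. Extension by zero shows that $i(W)\ge i(V)$ if $W\subset V$. Hence $i(V)$ takes the same value $i$ for all sufficiently small $V\in\V$.

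Fix such a set $V$, and note that $e\notin f(\partial V)$. It suffices to show that $f(\bar V)$ contains every continuum $C$ with $e\in C\subset X\setminus f(\partial V)$. Suppose that some point $x\in C$ is not in $f(\bar V)$. Then there is a set $W\in\V$, $W\subset V$, which misses the compact set
$$C^{-1}f(\partial V)\cup x^{-1}f(\bar V).$$
By Lemma~\ref{l:hom}(2), the maps $y\mapsto c^{-1}f(y)$, $c\in C$, induce the same homomorphism $H^*_c(W)\to H^*(\bar V,\partial V)$. It is zero for $c=x$. Thus $f$ induces the zero homomorphism in non-equivariant cohomology.

Since $i(W)=i$, there is a class $\xi\in H^i_J(\bar W,\partial W)$ restricting to $w^i$. Extend it by zero and pull it back by $f$. The class $f^*\xi\in H^i_J(\bar V,\partial V)$ restricts to $w^i$ and has zero image in $H^i(\bar V,\partial V)$. By the Gysin sequence, $f^*\xi=w\eta$ for some $\eta\in H^{i-1}_J(\bar V,\partial V)$. Then $i\ge1$ and $\eta$ restricts to $w^{i-1}$, which contradicts the equality $i(V)=i$.
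\end{proof}

\section{The Key Lemma}\label{s:key}

A map $\varphi:X\to X$ of a Bol loop {\em preserves powers} if $\varphi(x^j)=\varphi(x)^j$ for all $x\in X$ and $j\in\IZ$.

\begin{definition} A locally compact Bol loop is {\em power-rigid} if there is a compact neighborhood $C$ of $e$ with the following property. For any neighborhoods $U$ and $O$ of $e$ there is a neighborhood $W$ of $e$ such that $\varphi(W)\subset O$ for every map $\varphi$ which preserves powers and sends $U$ into $C$.
\end{definition}

\begin{keylemma}\label{l:key} A Bol loop $X$ is power-rigid in each of the following cases:
\begin{enumerate}
\item $X$ is finite-dimensional and locally continuum-connected;
\item some compact neighborhood $C$ of $e$ contains no non-trivial subgroup.
\end{enumerate}
\end{keylemma}

\begin{proof} For a neighborhood $U$ of $e$ and $k\in\IN$ consider the neighborhood
$$E_k(U)=\{x\in X:x^j\in U\mbox{ whenever }|j|\le k\}.$$

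1. Let $C$ be given by Lemma~\ref{l:small}(2), and fix open neighborhoods $U,O$ of $e$. The set $E=\bigcap_kE_k(C)$ is compact and closed under taking powers. We claim that there is $m\in\IN$ such that $x^m\in O$ for all $x\in E$.

Otherwise, for every $i\in\IN$ we can find $x_i\in E$ with $x_i^{i!}\notin O$. For $k\in\IN$ let $z_k\in E$ be the limit of the sequence $(x_i^{i!/k!})_{i\ge k}$ along a fixed free ultrafilter. Then $z_1\notin O$, and $z_{k+1}^{k+1}=z_k$ for all $k$. So the cyclic groups $\{z_k^j:j\in\IZ\}$ form an increasing chain in $E$. Let $A$ be the closure of their union. The relations $L_aL_b=L_{ab}=L_{ba}$ pass to the closure, so $A$ is a shift group. By the choice of $C$, the group $A$ is profinite. The element $z_1=z_k^{k!}$ has trivial image in every finite quotient of $A$. Hence $z_1=e\in O$. This contradiction proves the claim.

The compact sets $E_k(C)$ decrease to $E$, so one of them lies in the open set $\{x:x^m\in O\}$. For this $k$ put
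$$W=\{x^m:x\in E_k(U)\}.$$
By Lemma~\ref{l:open}, $W$ is a neighborhood of $e$. Let $\varphi$ preserve powers and send $U$ into $C$. Then $\varphi(E_k(U))\subset E_k(C)$, and so $\varphi(x^m)=\varphi(x)^m\in O$ for all $x\in E_k(U)$.

2. In this case $\bigcap_kE_k(C)=\{e\}$. Hence $E_k(C)\subset O$ for some $k$, and we can take $W=E_k(U)$.
\end{proof}

\section{Local compactness of autotopism groups}\label{s:atp}

Let $X$ be a locally compact Bol loop. We endow $X$ with the uniformity inherited from its one-point compactification. The group of homeomorphisms of $X$ is a topological group in which $g_i\to g$ means that $g_i\to g$ and $g_i^{-1}\to g^{-1}$ in the compact-open topology.

An {\em autotopism} of $X$ is a triple $(\alpha,\beta,\gamma)$ of homeomorphisms such that $\alpha(x)\beta(y)=\gamma(xy)$ for all $x,y\in X$; equivalently, $L_{\alpha(x)}=\gamma L_x\beta^{-1}$. The autotopisms form a closed subgroup $\Atp(X)$ of the cube of the homeomorphism group. As is well known, the Bol identity says that the triples
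$$(P_x,L_x^{-1},L_x),\quad x\in X,$$
are autotopisms, and the Moufang identity says the same about the triples $(L_x,R_x,P_x)$.

\begin{lemma}\label{l:pow} If $(\alpha,\beta,\gamma)\in\Atp(X)$ and $\alpha(e)=e$, then $\alpha$ preserves powers.
\end{lemma}

\begin{proof} Put $x*y=P_x(y^{-1})$, so that $L_{x*y}=L_xL_y^{-1}L_x$. Then
$$L_{\alpha(x)*\alpha(y)}=(\gamma L_x\beta^{-1})(\beta L_y^{-1}\gamma^{-1})(\gamma L_x\beta^{-1})=\gamma L_{x*y}\beta^{-1}=L_{\alpha(x*y)}.$$
Thus $\alpha$ preserves the operation $*$. It remains to use induction and the equalities $x^{j\pm1}=x^j*x^{j\mp1}$.
\end{proof}

\begin{theorem}\label{t:atp} Let $X$ be a connected Bol loop which satisfies condition \textup{(4)} of Theorem~\ref{main} or the hypotheses of Theorem~\ref{t:nss}. Then the group $\Atp(X)$ is locally compact.
\end{theorem}

\begin{proof} For $b\in X$ put $\theta_b=P_b$ in the first case and $\theta_b=L_b$ in the second. In both cases $\theta_b$ is the first component of an autotopism. The map $b\mapsto\theta_b(e)$ is either $b\mapsto b^2$ or the identity, so it sends neighborhoods of $e$ onto neighborhoods of $e$ (in the first case by Lemma~\ref{l:open}).

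By Key Lemma~\ref{l:key}, $X$ is power-rigid; let $C$ witness this. Choose a compact neighborhood $B$ of $e$ such that $\theta_b^{-1}(B)\subset C$ for all $b\in B$, and a compact neighborhood $U$ of $e$ in the interior of $B$. Then
$$\N=\big\{(\alpha,\beta,\gamma)\in\Atp(X):\alpha(U)\subset B,\ \alpha(e)\in\{\theta_b(e):b\in B\},\ \beta(e)\in B\big\}$$
is a closed neighborhood of the identity in $\Atp(X)$. Let $\N_1,\N_2,\N_3$ be the sets of first, second and third components of its elements. We will show that these three families are equicontinuous and pointwise relatively compact in $X$.

First, $\N_1$ is equicontinuous at $e$. Indeed, each $\alpha\in\N_1$ can be written as $\theta_b\circ\varphi$, where $b\in B$ and $\varphi(e)=e$. The map $\varphi$ sends $U$ into $C$, and it preserves powers by Lemma~\ref{l:pow}. By power-rigidity, such maps $\varphi$ form a family which is equicontinuous at $e$. The same is true for the compact family $\{\theta_b:b\in B\}$, and hence for $\N_1$.

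Next, every autotopism satisfies
\begin{equation}\label{e:1}
\gamma(y)=\alpha(y)\beta(e)\mbox{ \ and \ }\beta(y)=\alpha(e)^{-1}\gamma(y).
\end{equation}
Substituting this into $\gamma(xy)=\alpha(x)\beta(y)$, we get
\begin{equation}\label{e:2}
\alpha(xy)=\Phi\big(\alpha(x),\alpha(y),\alpha(e),\beta(e)\big),
\end{equation}
where $\Phi(s,t,a,b)=\big(s(a^{-1}(tb))\big)/b$ is a fixed continuous map $X^4\to X$.

Let $Y$ be the set of all $x\in X$ for which $\{\alpha(x):\alpha\in\N_1\}$ is relatively compact. Clearly $U\subset Y$, and $YY\subset Y$ by (\ref{e:2}). The set $Y$ is open, since it contains the neighborhood $Ux$ of each of its points $x$. It is also closed: if $y\in\bar Y$, then the neighborhood $U^{-1}y$ of $y$ meets $Y$, and so $y\in UY\subset Y$. As $X$ is connected, $Y=X$.

Now fix $x\in X$. For $y\in U$ and $(\alpha,\beta,\gamma)\in\N$ the arguments of $\Phi$ in (\ref{e:2}) stay in a compact set, on which $\Phi$ is uniformly continuous. It follows that $\N_1$ is equicontinuous at $x$ and maps the neighborhood $xU$ into a single compact set. By (\ref{e:1}), the families $\N_2$ and $\N_3$ have the same two properties.

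By the Ascoli Theorem, $\N_1,\N_2,\N_3$ are relatively compact in the space of continuous self-maps of $X$ with the compact-open topology. So along any ultrafilter on $\N\cap\N^{-1}$ the three components and their inverses converge. Since composition is continuous, the limits are mutually inverse homeomorphisms. They form an autotopism, which lies in the closed set $\N\cap\N^{-1}$. Thus $\N\cap\N^{-1}$ is a compact neighborhood of the identity.
\end{proof}

\section{The analytic structure of Bol loops}\label{s:an}

We will use two classical theorems on a connected locally compact group $G$.
\begin{itemize}
\item[(GY)] Each neighborhood of the identity of $G$ contains a compact normal subgroup $D$ such that $G/D$ is a Lie group (Gleason and Yamabe; see \cite[\S4.6]{MZ}).
\item[(MZ)] If $G$ acts continuously, effectively and transitively on a locally compact, locally connected, finite-dimensional space, then $G$ is a Lie group (Montgomery and Zippin \cite[\S6.3]{MZ}).
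\end{itemize}

The passage from a Lie group of shifts to an analytic loop is essentially known; compare \cite{NS}. We give a proof modeled on Cartan's theorem on closed subgroups and its version for symmetric spaces \cite{Loos}.

\begin{proposition}\label{p:an} Let a connected Lie group $G$ act continuously and effectively on a locally compact Bol loop $X$. Assume that there is a continuous map $\sigma:X\to G$ such that $\sigma(x)$ acts as $L_x$ for every $x\in X$. Then $X$ is an analytic loop on which $G$ acts analytically.
\end{proposition}

\begin{proof} The action is transitive, so $X$ is homeomorphic to a coset space of $G$. We give $X$ the analytic structure of this coset space. The map $\sigma$ is a homeomorphism onto the closed set $S=\{g\in G:g=\sigma(ge)\}$. By the Bol identity, $S$ is closed under the operation $(g,h)\mapsto gh^{-1}g$.

Let us show that $S$ is an analytic submanifold of $G$. Fix $g\in S$. The closed set $S_g=g^{-1}S$ contains $1$ and is closed under the same operation. Hence $h,k\in S_g$ implies $hkh\in S_g$ and $h^j\in S_g$ for all $j\in\IZ$. In the Lie algebra of $G$ consider the set $\mathfrak m_g=\{Y:\exp(\IR Y)\subset S_g\}$. It is a linear subspace, because
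$$\exp(Y+Z)=\lim_{j\to\infty}\big(\exp\tfrac{Y}{2j}\,\exp\tfrac Zj\,\exp\tfrac Y{2j}\big)^j.$$
Let $\mathfrak n$ be a complementary subspace. The map
$$\mathfrak m_g\times\mathfrak n\to G,\quad (Y,Z)\mapsto\exp\tfrac Y2\,\exp Z\,\exp\tfrac Y2,$$
is an analytic chart near $(0,0)$, and its value belongs to $S_g$ if and only if $\exp Z\in S_g$. For small $Z$ this happens only if $Z=0$. Indeed, suppose that $0\ne Z_i\to0$ in $\mathfrak n$ and $\exp Z_i\in S_g$. Then $\exp(\IZ Z_i)\subset S_g$, so any cluster point of $Z_i/\|Z_i\|$ is a non-zero vector in $\mathfrak m_g\cap\mathfrak n$, which is impossible. Thus $S$ is an analytic submanifold with tangent space $g\,\mathfrak m_g$ at $g$.

For $y\in X$ consider the analytic map $\rho_y:S\to X$, $g\mapsto gy$. It equals $R_y\circ\sigma^{-1}$ and hence is a homeomorphism. If $Y\in\mathfrak m_g$ and $gY$ lies in the kernel of its differential, then $\exp(tY)y=y$ for all $t\in\IR$. So $\rho_y$ is constant on $g\exp(\IR Y)\subset S$, which forces $Y=0$. Since $\dim S=\dim X$, the map $\rho_y$ is an analytic diffeomorphism.

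In particular, $\sigma=\rho_e^{-1}$ is analytic, and so are the operations $xy=\sigma(x)y$ and $x^{-1}y=\sigma(x)^{-1}y$. Each right shift $R_y=\rho_y\circ\sigma$ is a diffeomorphism. By the Inverse Function Theorem, the bijection $(x,y)\mapsto(xy,y)$ has an analytic inverse, so the right division is analytic as well.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{t:nss}] The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ in Theorem~\ref{main} are clear. Assume that $X$ satisfies (4) or the hypotheses of Theorem~\ref{t:nss}. In the first case $X$ is locally connected, and it is locally compact by Proposition~\ref{p:lc}.

By Theorem~\ref{t:atp}, the identity component $\Gamma$ of $\Atp(X)$ is a connected locally compact group. Since $X$ is connected, the continuous map $x\mapsto(P_x,L_x^{-1},L_x)$ takes values in $\Gamma$. Let $\Gamma$ act on $X$ by third components, and let $G$ be the quotient of $\Gamma$ by the kernel of this action. Then $G$ is a connected locally compact group acting continuously and effectively on $X$, and we have a continuous map $\sigma:X\to G$ such that $\sigma(x)$ acts as $L_x$. In particular, the action is transitive. By Proposition~\ref{p:an}, it remains to check that $G$ is a Lie group.

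In the first case this follows from (MZ). In the second case let $C$ be a neighborhood of $e$ containing no non-trivial subgroup of $X$. By (GY), there is a compact normal subgroup $D\subset G$ such that $De\subset C$ and $G/D$ is a Lie group. For every $x\in De$ we have
$$L_x(De)=\sigma(x)De=D\sigma(x)e=Dx=De.$$
Hence all powers of $x$ lie in $C$, and so $x=e$. Thus the normal subgroup $D$ fixes $e$. As the action is transitive and effective, $D$ is trivial, and $G$ is a Lie group.
\end{proof}

We finish with a simple example showing that diassociativity alone is not enough. We make no claim of novelty for it.

\begin{example}\label{ex} There is a commutative diassociative topological loop on $\IR^3$ which is not analytic.

Let $e_1,e_2,e_3$ be the standard basis, $|\cdot|$ the Euclidean norm and $\|\cdot\|$ the $\ell_1$-norm. On the compact space of two-dimensional linear subspaces $\Pi\subset\IR^3$ choose a continuous function $\lambda$ with values in $[0,1]$ which equals $1$ at $\langle e_1,e_2\rangle$ and vanishes at $\langle e_2,e_3\rangle$, $\langle e_1,e_2+e_3\rangle$ and $\langle e_1+e_2,e_3\rangle$. Define homeomorphisms $h_\Pi$ of $\IR^3$ by $h_\Pi(0)=0$ and
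$$h_\Pi(x)=\Big(1-\lambda(\Pi)+\lambda(\Pi)\frac{\|x\|}{|x|}\Big)x\mbox{ \ for $x\ne0$}.$$
Put $x\circ y=h_\Pi^{-1}(h_\Pi(x)+h_\Pi(y))$, where $\Pi$ is any plane containing $x$ and $y$. For linearly dependent $x,y$ this is $x+y$ whatever $\Pi$ is, so the operation is well defined. It is continuous by the compactness of the space of planes. Each plane is an abelian group under $\circ$ in which $-x$ is the inverse of $x$. Hence $(\IR^3,\circ)$ is a commutative diassociative topological loop, and it has no non-trivial bounded subgroups. It is not associative:
$$e_1\circ(e_2\circ e_3)=e_1+e_2+e_3\ne\tfrac1{\sqrt2}(e_1+e_2)+e_3=(e_1\circ e_2)\circ e_3.$$
Since dilations are automorphisms, associativity fails in every neighborhood of $0$. On the other hand, a diassociative analytic loop is locally given by the Campbell--Hausdorff series \cite{Mal}, and so it is locally associative if it is commutative.
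\end{example}

\end{document}
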